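\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\chid}{\chi^{\text{\sout{$\mathrm{d}$}}}_{\mathrm{DP}}}

\title{A short proof of the square-root bounds for degree-truncated
DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is degree-truncated DP-$k$-colourable if it can be coloured from
every DP-cover that offers at least $\min\{k,d_G(v)\}$ colours at each vertex
$v$. Zhou recently proved that, for $t\ge3$, the least $k$ that works for all
$2$-connected $\{K_4,K_{2,t}\}$-minor-free graphs other than cycles lies
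between $\lfloor2\sqrt{2t}\rfloor$ and $\lceil4\sqrt{2t}\rceil$.

We give a short proof of this theorem and of its sharper form. The original
upper bound rests on an induction over generalised covers with weights,
forbidden sets and path multiplicities. We replace that induction by one lemma
on ordinary covers and a greedy colouring of the vertices of large degree. For
the lower bound we keep Zhou's graphs and shorten their analysis.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is \emph{degree-choosable} if it has a proper colouring from any
lists with $|L(v)|\ge d_G(v)$ for all $v$. By a theorem of
Borodin~\cite{Borodin} and of Erd\H{o}s, Rubin and Taylor~\cite{ERT}, a
connected graph has this property unless each of its blocks is complete or an
odd cycle. If lists of size $\min\{k,d_G(v)\}$ always suffice, then $G$ is
\emph{degree-truncated $k$-choosable}.

This notion goes back to a question of Richter on planar graphs, which led
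Hutchinson~\cite{Hutchinson} to show that $k=5$ suffices for maximal
outerplanar graphs with at least four vertices. Lo, Wang, Zhou and
Zhu~\cite{LWZZ} obtained the same value for all $2$-connected
$K_{2,4}$-minor-free graphs that are neither cycles nor complete. Zhou, Zhu and
Zhu~\cite{ZZZ} found finite bounds in every proper minor-closed class, under a
connectivity condition. The last two results hold for DP-colouring, a
generalisation of list colouring due to Dvo\v{r}\'ak and Postle~\cite{DP}.

All our graphs are finite and simple. A \emph{cover} $(L,M)$ of $G$ consists of
disjoint finite lists $L(v)$, $v\in V(G)$, and a matching $M_{uv}$ between
$L(u)$ and $L(v)$ for every edge $uv$. A \emph{colouring} picks one colour from
each list, no two of them matched. We call $G$ \emph{degree-truncated
DP-$k$-colourable} if a colouring exists whenever $|L(v)|\ge\min\{k,d_G(v)\}$
for all $v$. For a class $\mathcal G$, let $\chid(\mathcal G)$ be the least $k$
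for which all members of $\mathcal G$ have this property.

Denote by $\mathcal S_t$ the class of $2$-connected graphs that are not cycles
and have neither $K_4$ nor $K_{2,t}$ as a minor. Our aim is a simple proof of
the following theorem.

\begin{theorem}[Zhou~\cite{Zhou}]\label{thm:main}
If $t\ge3$ is an integer, then
\[
 \lfloor2\sqrt{2t}\rfloor\le\chid(\mathcal S_t)\le\lceil4\sqrt{2t}\rceil .
\]
\end{theorem}

We prove it in the sharper form that is also given in~\cite{Zhou}.

\begin{theorem}[Zhou~\cite{Zhou}]\label{thm:precise}
If $t\ge3$ is an integer and $r=\lfloor(t-1)/2\rfloor$, then
\[
 1+\lfloor\sqrt{16r+4}\rfloor\le\chid(\mathcal S_t)\le\lceil8\sqrt r\rceil .
\]
\end{theorem}

To deduce Theorem~\ref{thm:main}, note that $2r<t\le2r+2$. The upper bound is
then immediate. For the lower bound, let $k=\lfloor\sqrt{16r+4}\rfloor\ge4$.
Squares are congruent to $0$, $1$, $4$ or $9$ modulo $16$, so
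$(k+1)^2\ge16r+9$. Hence $(k+2)^2\ge16r+20>8t$, which gives
$k+1\ge\lfloor2\sqrt{2t}\rfloor$.

Most of the work in~\cite{Zhou} goes into the upper bound. There, vertices are
eliminated one at a time, and the resulting constraints are no longer
matchings. The induction therefore runs over generalised covers, which carry
families of relations, endpoint weights, forbidden sets and path
multiplicities.

We use only ordinary covers. We colour the vertices of large degree greedily,
and make sure that each component formed by the other vertices stays
colourable. Such a component costs its last neighbour at most two colours
(Lemma~\ref{lem:block}). Components with three or more neighbours are handled
by a $2$-degeneracy ordering. Components with exactly two neighbours are few:
at most $t-1$ of them are adjacent to any one vertex. The resulting bound,
Theorem~\ref{thm:upper}, is slightly better than the one in
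Theorem~\ref{thm:precise}. For example, it gives $9$ and $10$ for $t=5$ and
$t=6$, in place of $12$.

Several ideas come from earlier work. Colouring the vertices of large degree in
a degeneracy order while protecting the remaining components is the strategy
of~\cite{ZZZ}, where it gives $O(t^3)$ for $\mathcal S_t$. Two-terminal pieces
that forbid at most four pairs of colours occur in~\cite{LWZZ,Zhou}, and
discarding the colours that lie in many forbidden pairs is also the source of
the square root in~\cite{Zhou}. The lower-bound construction in
Section~\ref{sec:lower}, including Lemma~\ref{lem:D} and the statements of
Lemmas~\ref{lem:minor} and~\ref{lem:boxes}, is essentially Zhou's. The main
simplification there is the proof of Lemma~\ref{lem:boxes}.

We use three classical facts without proof. Every nonempty $K_4$-minor-free
graph has a vertex of degree at most two (Dirac~\cite{Dirac}). Gluing two
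$K_4$-minor-free graphs along a vertex or an edge creates no $K_4$ minor.
Outerplanar graphs have no $K_{2,3}$ minor.

\section{The square-root lower bound}\label{sec:lower}

Let $D(u,v)$ be the union of two triangles $upz$ and $vqz$ that share only $z$.
Its \emph{terminals} are $u,v$, and its \emph{inner vertices} are $p,z,q$. A
\emph{box} is a product of two sets, each with at most two elements.

\begin{lemma}\label{lem:D}
Given a box in $L(u)\times L(v)$, there is a cover of $D(u,v)$ with
$|L(p)|=|L(q)|=2$ and $|L(z)|=4$ in which no pair from the box extends to a
colouring.
\end{lemma}

\begin{proof}
Let the box be $\{a_1,a_2\}\times\{b_1,b_2\}$; if it is smaller, omit the
missing colours below. Take $L(p)=\{p_1,p_2\}$, $L(q)=\{q_1,q_2\}$ and
$L(z)=\{z_1,z_2,z'_1,z'_2\}$. For $i=1,2$, match $a_i,p_i,z_i$ pairwise, and
match $b_i,q_i,z'_i$ pairwise. The colour $a_i$ forces $p_{3-i}$, and together
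they exclude $z_1$ and $z_2$. In the same way, either of $b_1,b_2$ rules out
$z'_1$ and $z'_2$.
\end{proof}

For $r\ge1$ and $N\ge2$, take a path $P=v_1\cdots v_N$ and join a new vertex
$x$ to all its vertices. These $N+1$ vertices form the \emph{core}. For every
edge $uv$ of $P$, add $r$ copies of $D(u,v)$, each with its own inner vertices.
Call the result $F$.

\begin{lemma}\label{lem:minor}
The graph $F$ belongs to $\mathcal S_{2r+1}$.
\end{lemma}

\begin{proof}
As $F$ is built by gluing triangles along edges, it is $2$-connected and
$K_4$-minor-free. It is not a cycle, and it is outerplanar if $r=1$. So let
$r\ge2$, and suppose that $F$ has a $K_{2,2r+1}$ minor. Branch sets of vertices
of degree two can be taken to be single vertices. Thus there are disjoint
connected sets $A,B$ and a set $C$ of $2r+1$ further vertices, each adjacent to
both $A$ and $B$.

A connected set of inner vertices has at most four neighbours, so $A$ and $B$
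both meet the core. Hence, if either set contains or is adjacent to an inner
vertex of a copy of $D$, it contains a terminal of that copy. We may assume
$x\notin A$. Then $A$ meets $P$ in a subpath $v_i\cdots v_j$, and the only
vertices of $P$ that can lie in $C$ are $v_{i-1}$ and $v_{j+1}$.

If a copy of $D(u,v)$ has an inner vertex in $C$, then one terminal is in $A$
and the other is in $B$, say $u\in A$ and $v\in B$. That inner vertex is
unique, because $p\in C$ forces $z\in B$, and $q\in C$ forces $z\in A$. So
$C\setminus\{x\}$ is accounted for by the edges $v_{i-1}v_i$ and $v_jv_{j+1}$,
where these exist. Each contributes at most $r$ vertices: either its end outside
$A$, or at most one vertex from each of its copies of $D$.

Since $|C|=2r+1$, both edges contribute and $x\in C$. Now $B$ avoids
$\{x,v_i\}$ but has neighbours in two different components of $F-\{x,v_i\}$, a
contradiction.
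\end{proof}

By Lemma~\ref{lem:D}, we can forbid a matching and $r$ boxes between the ends
of any edge of $P$. The next lemma shows which products can be forbidden in
this way. We view $[m]\times[n]$ as an array of cells with $m$ rows and $n$
columns.

\begin{lemma}\label{lem:boxes}
If $m,n\ge1$ and $m+n=k$, then $[m]\times[n]$ is the union of a matching and at
most $(k^2+8)/16$ boxes.
\end{lemma}

\begin{proof}
Put $a=\lfloor m/2\rfloor$ and $b=\lfloor n/2\rfloor$. If $m$ and $n$ are even,
pairing the rows and pairing the columns gives $mn/4\le k^2/16$ boxes. By
symmetry we may now assume that $n$ is odd, and that $m\le n$ if $m$ is also
odd. If $a>n$, then $m=2a$ and pairing gives $a(b+1)$ boxes. This is enough,
since
\[
 k^2-16a(b+1)=(m-n)^2-8a\ge(a+1)^2-8a\ge-8 .
\]

Let $a\le n$. For each $i\in[a]$, cover $\{2i-1,2i\}\times([n]\setminus\{i\})$
by $b$ boxes, and put $(2i,i)$ into the matching. This leaves the $a$ cells
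$(2i-1,i)$, and also row $m$ if $m$ is odd.

If $m$ is even, cover these cells two at a time. The number of boxes is then
\[
 ab+\lceil a/2\rceil\le(mn+2)/4\le(k^2+8)/16 .
\]
If $m$ is odd, then $a\le b$. For each $i\in[b]$, use one box for $(m,i)$,
$(m,b+i)$ and, when $i\le a$, the cell $(2i-1,i)$. Put $(m,n)$ into the
matching. The number of boxes is $(a+1)b=(m+1)(n-1)/4\le k^2/16$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:precise}]
Let $k=\lfloor\sqrt{16r+4}\rfloor$ and $N=k^2$. Then $F\in\mathcal S_t$ by
Lemma~\ref{lem:minor}, and $(k^2+8)/16<r+1$. Give each core vertex its own copy
of $[k]$ as a list, and give each inner vertex as many colours as its degree.

Split $P$ into disjoint subpaths $P_1,\dots,P_k$ with $k$ vertices each. For
each $c\in[k]$, write $P_c=u_1\cdots u_k$ and do the following. Match colour
$c$ of $x$ to colour $k$ of every $u_i$. For $i\in[k-1]$, use
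Lemmas~\ref{lem:D} and~\ref{lem:boxes} to forbid all pairs in
\[
 \{i,\dots,k-1\}\times\{1,\dots,i\}\subseteq L(u_i)\times L(u_{i+1}).
\]
All matchings not yet specified are empty.

If $x$ has colour $c$, then by induction on $i$ the vertex $u_i$ of $P_c$ must
have its colour in $\{i,\dots,k-1\}$. For $i=k$ this is impossible. Hence
$\chid(\mathcal S_t)\ge k+1$.
\end{proof}

\section{The square-root upper bound}\label{sec:upper}

We prove the upper bound with a free parameter $h$, to be chosen at the end.

\begin{theorem}\label{thm:upper}
Let $t\ge3$, $h\ge2$ and $k$ be integers with
\[
 k>4h-4+\frac{2(t-1)}h .
\]
Then every graph in $\mathcal S_t$ is degree-truncated DP-$k$-colourable.
\end{theorem}

Let $Q$ be an induced subgraph of a graph with a cover, and let $N(Q)$ be the
set of its neighbours outside $Q$. A choice of one colour at each vertex of
$N(Q)$ \emph{blocks} $Q$ if $Q$ cannot be coloured without using a colour
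matched to a chosen one. Matchings inside $N(Q)$ play no role in this
definition. To \emph{fix} a vertex is to give it a colour, delete the vertex,
and remove the colours matched to that colour from the lists in $Q$. This
preserves the inequality $|L(w)|\ge d(w)$ at every remaining vertex $w$ of $Q$.

\begin{lemma}\label{lem:block}
Let $T$ be a clique with one or two vertices in a $K_4$-minor-free graph $J$,
such that $Q=J-T$ is connected and $N(Q)=T$. If a cover of $J$ has
$|L(w)|\ge d_J(w)$ for all $w\in V(Q)$, then at most $2^{|T|}$ choices of
colours on $T$ block $Q$.
\end{lemma}

\begin{proof}
We use induction on $|V(J)|$. Glue three copies of $J$ along $T$. The resulting
graph is $K_4$-minor-free, and the vertices of $T$ have degree at least three
in it. So some $w\in V(Q)$ has $d_J(w)\le2$. Shrinking $L(w)$ can only add
blocking choices, so assume $|L(w)|=d_J(w)$.

Suppose first that $w$ has a neighbour $u\in T$. Consider a choice on $T$ in
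which the colour of $u$ is not matched into $L(w)$. It leaves at least $d_Q(y)$
colours at each $y\in V(Q)$, and more than $d_Q(w)$ at $w$. Then $Q$ can be
coloured greedily, in order of nonincreasing distance from $w$. Thus at most
$|L(w)|\le2$ colours of $u$ occur in blocking choices. If $T=\{u\}$, we are
done. If $T=\{u,v\}$, fix $u$ with each of these colours in turn, and apply
induction to $J-u$ and $\{v\}$.

Suppose now that $w$ has no neighbour in $T$. If $Q-w$ is connected, fix $w$
with any colour and apply induction to $J-w$. Otherwise $w$ has two nonadjacent
neighbours $y,z$ in $Q$. Replace the path $ywz$ by an edge $yz$, and match
$a\in L(y)$ with $b\in L(z)$ when $a$ and $b$ are matched to the two different
colours of $L(w)$. This defines a matching, and every colouring that respects
it extends to $w$. The new graph is a minor of $J$ in which the remaining
vertices keep their degrees, so induction applies again.
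\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G\in\mathcal S_t$ have a cover with $|L(v)|\ge\min\{k,d_G(v)\}$ for all
$v$, and put $W=\{v:d_G(v)>k\}$. If $|W|\le1$, let $u$ be a vertex of maximum
degree. As $G$ is not a cycle, $|L(u)|\ge3$. By Lemma~\ref{lem:block}, some
colour of $u$ does not block $G-u$, and we are done.

So assume $|W|\ge2$. By $2$-connectivity, each component $Q$ of $G-W$ has
$|N(Q)|\ge2$. Call $Q$ a \emph{link} if $|N(Q)|=2$, and a \emph{hub} otherwise.
For distinct $u,v\in W$, let $\mu_{uv}$ be the number of links with
neighbourhood $\{u,v\}$.

Let $Q$ be any component of $G-W$, and let $v\in N(Q)$. Fixing the other
neighbours of $Q$ and applying Lemma~\ref{lem:block} to $G[V(Q)\cup\{v\}]$
gives the following.
\begin{itemize}
\item[$(*)$] For any given colours on $N(Q)\setminus\{v\}$, at most two colours
of $v$ complete a choice that blocks $Q$.
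\end{itemize}

\begin{claim}\label{clm:links}
Every $v\in W$ is adjacent to at most $t-1$ links.
\end{claim}

\begin{proof}
Each link adjacent to $v$ has exactly one neighbour in the connected graph
$G-v$. Deleting all these links from $G-v$ therefore leaves a connected graph
$G'$. Each of them is adjacent to both $v$ and $G'$, so $t$ of them would give
a $K_{2,t}$ minor.
\end{proof}

Let $H$ be the simple minor of $G$ obtained by contracting each hub to a single
vertex and each link into one of its two neighbours. Two vertices $u,v\in W$
are adjacent in $H$ exactly when $uv\in E(G)$ or $\mu_{uv}>0$. Given an
ordering of $W$, a \emph{parent} of $v\in W$ is either an earlier vertex of $W$
adjacent to $v$ in $H$, or a hub whose last neighbour is $v$.

\begin{claim}\label{clm:order}
There is an ordering of $W$ in which every vertex has at most two parents.
\end{claim}

\begin{proof}
We build the ordering from the end. Let $S\ne\varnothing$ be the set of
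vertices not yet placed. Consider the subgraph of $H$ induced by $S$ and the
hubs $Q$ with $N(Q)\subseteq S$. It is $K_4$-minor-free, so it has a vertex of
degree at most two. Its hubs have degree at least three, so this vertex lies in
$S$. Place it last among the vertices of $S$. Its parents are then its
neighbours in this subgraph.
\end{proof}

Let $R_{uv}\subseteq L(u)\times L(v)$ be the set of pairs that block some link
with neighbourhood $\{u,v\}$. By $(*)$, each colour of $u$ lies in at most
$2\mu_{uv}$ pairs of $R_{uv}$. Call it \emph{heavy for $v$} if it lies in at
least $2h$ of them.

\begin{claim}\label{clm:heavy}
At most $2\mu_{uv}/h$ colours of $u$ are heavy for $v$.
\end{claim}

\begin{proof}
If $\mu_{uv}\le1$, no colour is heavy. Otherwise, for every link $Q$ with
$N(Q)=\{u,v\}$, a second link provides a $u$--$v$ path outside $Q$. Hence
$G[V(Q)\cup\{u,v\}]+uv$ is a minor of $G$, and by Lemma~\ref{lem:block} at most
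four pairs block $Q$. So $|R_{uv}|\le4\mu_{uv}$, and the claim follows.
\end{proof}

We now colour $W$ in the order given by Claim~\ref{clm:order}. At a vertex $v$,
we reject a colour if
\begin{enumerate}[label=(\roman*)]
\item it is heavy for a later vertex of $W$;
\item it is matched to the colour of an earlier vertex; or
\item it completes a choice that blocks a component of $G-W$ whose last
neighbour is $v$.
\end{enumerate}
By Claim~\ref{clm:heavy}, each later vertex $u$ causes at most $2\mu_{uv}/h$
rejections under (i). All rejections under (ii) and (iii) are caused by
parents, where a link is charged to its earlier neighbour. A parent that is a
hub causes at most $2\le2h-2$ rejections, by $(*)$. A parent $u\in W$ has
received a colour that is not heavy for $v$, so the number of rejections it
causes is at most
\[
 1+\min\{2\mu_{uv},\,2h-1\}\le2h-2+\frac{2\mu_{uv}}h .
\]
This inequality is clear for $\mu_{uv}\le h-2$ and for $\mu_{uv}\ge h$. For
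$\mu_{uv}=h-1$ it holds because $2(h-1)/h\ge1$.

There are at most two parents, so by Claim~\ref{clm:links} the number of
colours rejected at $v$ is at most
\[
 2(2h-2)+\frac2h\sum_{u\in W\setminus\{v\}}\mu_{uv}
 \le4h-4+\frac{2(t-1)}h<k\le|L(v)| .
\]
Thus all of $W$ can be coloured. By (iii), no component of $G-W$ is blocked, so
the colouring extends to $G$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:precise}]
Take $h=\lfloor\sqrt r\rfloor+1\ge2$. Since $t-1\le2r+1$ and
$0<h-\sqrt r\le1$,
\[
 4h-4+\frac{2(t-1)}h\le4h-4+\frac{4r+2}h
 =8\sqrt r-4+\frac{4(h-\sqrt r)^2+2}h\le8\sqrt r-1 .
\]
Theorem~\ref{thm:upper} now gives
$\chid(\mathcal S_t)\le\lfloor8\sqrt r\rfloor\le\lceil8\sqrt r\rceil$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Borodin}
O.~V. Borodin, Criterion of chromaticity of a degree prescription (in Russian),
in: \emph{Abstracts of the IV All-Union Conference on Theoretical Cybernetics},
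Novosibirsk, 1977, 127--128.

\bibitem{Dirac}
G.~A. Dirac, A property of $4$-chromatic graphs and some remarks on critical
graphs, \emph{J. London Math. Soc.} 27 (1952), 85--92.

\bibitem{DP}
Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to
list-coloring planar graphs without cycles of lengths $4$ to $8$,
\emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{ERT}
P. Erd\H{o}s, A.~L. Rubin and H. Taylor, Choosability in graphs,
\emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{Hutchinson}
J.~P. Hutchinson, On list-coloring outerplanar graphs,
\emph{J. Graph Theory} 59 (2008), 59--74.

\bibitem{LWZZ}
O.-H.~S. Lo, C. Wang, H. Zhou and X. Zhu, Truncated degree DP-colourability of
$K_{2,4}$-minor free graphs, arXiv:2312.15962.

\bibitem{Zhou}
H. Zhou, Degree-truncated DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs,
arXiv:2610.36586.

\bibitem{ZZZ}
H. Zhou, J. Zhu and X. Zhu, Degree-truncated choosability of graphs,
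arXiv:2507.10453.

\end{thebibliography}

\end{document}
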